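\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\Cos}{\mathrm{Cos}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Dih}{\mathrm{D}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Jan}{\mathrm{J}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Ru}{\mathrm{Ru}}
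\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Suz}{\mathrm{Suz}}
\newcommand{\McL}{\mathrm{McL}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\ON}{\mathrm{O'N}}

\title[Edge-primitive $3$-arc-transitive graphs]{A short proof of the Giudici--King theorem on edge-primitive $3$-arc-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giudici and King determined the edge-primitive $3$-arc-transitive graphs whose automorphism group has alternating or sporadic socle. We give a shorter proof, which needs no machine calculation and no search through pairs of subgroups. We also give a short proof, in corrected form, of their companion theorem on classical groups with faithful local action.
\end{abstract}

A graph is \emph{edge-primitive} if its automorphism group is primitive on edges. Weiss \cite{W73} found the cubic examples in 1973, and the general theory was set up by Giudici and Li \cite{GL}. Such a graph is called \emph{nontrivial} if it is connected and arc-transitive and its valency is at least three.

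An \emph{$s$-arc} is a walk of length $s$ that never immediately reverses a step, and a graph is \emph{$s$-arc-transitive} if its automorphism group is transitive on these walks. Li and Zhang \cite{LZ} classified the edge-primitive $4$-arc-transitive graphs. Lu \cite{Lu} proved that a nontrivial edge-primitive $2$-arc-transitive graph is complete bipartite or has an almost simple automorphism group. Han, Liao and Lu \cite{HLL} then dealt with soluble edge-stabilisers, and Giudici and King \cite{GK} took up the case $s=3$.

Write $\Cos(G,H,HgH)$ for the graph on the right cosets of $H$ in $G$ in which $Hx$ and $Hy$ are adjacent when $xy^{-1}\in HgH$. Our main purpose is to give a simpler proof of the following result, \cite[Theorem~1]{GK}. (The condition on $g$ is misprinted there as $g\in H\setminus A$.)

\begin{bigthm}\label{thm:main}
Suppose that $\Gamma$ is a nontrivial edge-primitive $3$-arc-transitive graph and that $G=\Aut(\Gamma)$ is almost simple with alternating or sporadic socle. Then $\Gamma\cong\Cos(G,H,HgH)$, where $(G,E,A,H)$ is a row of Table~\ref{tab:main}, $E$ is maximal in $G$, $A=H\cap E$ and $g\in E\setminus A$.
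\end{bigthm}

\begin{table}[ht]
\caption{The quadruples in Theorem~\ref{thm:main}.}\label{tab:main}
\centering
\begin{tabular}{cccc}
$G$&$E$&$A$&$H$\\ \hline\\[-2.3ex]
$\Aut(\Alt_6)$&$[2^5]$&$[2^4]$&$\Sym_4\times\Sym_2$\\
$\Mat_{12}.2$&$3^{1+2}_+{:}\Dih_8$&$3^{1+2}_+{:}2^2$&$3^2{:}2\Sym_4$\\
$\Jan_3.2$&$[2^6]{:}(\Sym_3)^2$&$[2^6]{:}((\Sym_3)^2\cap\Alt_6)$&$2^4{:}(3\times\Alt_5).2$\\
$\Ru$&$5^{1+2}_+{:}[2^5]$&$5^{1+2}_+{:}[2^4]$&$5^2{:}\GL_2(5)$\\
$\ON.2$&$\PGL_2(9)$&$\Alt_6$&$\Alt_7$\\ \hline
\end{tabular}
\end{table}

The proof in \cite{GK} fixes a maximal subgroup $E$ and looks for overgroups of its subgroups of index two. For alternating groups it uses results on inclusions and minimal degrees of primitive groups. For sporadic groups it runs an eight-step search through pairs of maximal subgroups, partly by computer, and displays the search for $\Co_1$.

We instead restrict $E$ before looking for $H$. If $H$ is unfaithful on the neighbours of its vertex, then $F^*(A)$ contains a normal subgroup of $A$ that is not normal in $E$. Moreover, $E$ is soluble or has exactly two nonabelian composition factors, and these are isomorphic. The first fact quickly disposes of the primitive subgroups of $\Sym_n$. The second leaves only seven insoluble subgroups in the sporadic groups, and the soluble ones fall into four types. Every case is written out below.

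The second theorem of \cite{GK} concerns classical groups. We prove it in the following form.

\begin{bigthm}\label{thm:classical}
Suppose that $\Gamma$ is a nontrivial edge-primitive $3$-arc-transitive graph, that $G=\Aut(\Gamma)$ is almost simple with classical socle $T$, and that a vertex-stabiliser $H$ is faithful on the neighbours of its vertex. Let $E$ and $A<H$ be the stabilisers of an incident edge and arc. Then $E=N_{\Aut(T)}(\soc(E))$, $G=TE$, and one of the rows of Table~\ref{tab:classical} holds. There $\hat Z$ is the cover of $\soc(H)$ that acts, absolutely irreducibly, on the natural module of $T$.
\end{bigthm}

\begin{table}[ht]
\caption{The groups in Theorem~\ref{thm:classical}; $p$ is prime and $\epsilon=\pm1$.}\label{tab:classical}
\centering
\begin{tabular}{cccccl}
$T$&$\hat Z$&$E$&$A$&$H$&Conditions\\ \hline\\[-2.3ex]
$\PSU_3(5)$&$3.\Alt_7$&$\Aut(\Alt_6)$&$\Sym_6$&$\Sym_7$&\\
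$\POm^-_{10}(7)$&$\Alt_7$&$\Aut(\Alt_6)$&$\Sym_6$&$\Sym_7$&\\
$\PSL_6^\epsilon(p)$&$3.\Alt_7$&$\Aut(\Alt_6)$&$\Sym_6$&$\Sym_7$&$p\equiv\epsilon\ (3)$, $p\geqslant7$\\
$\PSL_6^\epsilon(p)$&$6.\Alt_7$&$\PGL_2(9)$&$\Alt_6$&$\Alt_7$&$p\equiv\epsilon\ (3)$, $p\equiv\pm1\ (8)$\\
$\PSL_6(p^2)$&$6.\Alt_7$&$\Aut(\Alt_6)$&$\Sym_6$&$\Sym_7$&$p\equiv\pm3\ (8)$, $p\geqslant5$\\ \hline
\end{tabular}
\end{table}

\begin{rem}
Theorem~\ref{thm:classical} says that $G$ is the stabiliser in $\Aut(T)$ of the $T$-class of $\soc(E)$. These stabilisers are named in terms of standard outer automorphisms in \cite{BHRD} and \cite[Table~2]{GK}. Our table differs from the latter only in the third row, where \cite{GK} allows just $p\equiv7,11,13,17\pmod{24}$. Remark~\ref{rem:missing} shows that this restriction is not valid. All references to \cite{GK} are to the arXiv version.
\end{rem}

\begin{rem}
Several ideas below have earlier sources. The quadruples $(G,E,A,H)$ and the division by type of $E$ come from \cite{GL,GK}. Lemma~\ref{lem:key} is a standard device in the theory of amalgams, and it extends \cite[Lemmas~1.5 and~1.6]{GK}. Factorisations into two conjugate subgroups, as in Lemma~\ref{lem:insol}, were used for digraphs by Giudici, Li and Xia \cite{GLX}. Fitting subgroups of soluble edge-stabilisers are used in \cite{HLL}, whose results overlap with Section~\ref{sec:sol}. We do not use any classification of edge-primitive graphs.
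\end{rem}

Section~\ref{sec:prelim} collects the quoted results on vertex-stabilisers and $2$-transitive groups and derives the restrictions on $E$. Sections~\ref{sec:alt} and~\ref{sec:spor} treat alternating and sporadic groups, and together they prove Theorem~\ref{thm:main}. Section~\ref{sec:class} proves Theorem~\ref{thm:classical}.

\section{Preliminaries}\label{sec:prelim}

Group structures are written as in the Atlas \cite{Atlas}. We use $F$ and $F^*$ for the Fitting and generalised Fitting subgroups, and $m_p$ for the $p$-part of an integer $m$. The following notation is fixed throughout.

\begin{hyp}\label{hyp}
The graph $\Gamma$ is nontrivial, edge-primitive and $3$-arc-transitive, of valency $d$, and $G=\Aut(\Gamma)$ is almost simple with socle $T$. For an edge $\{u,v\}$ put $E=G_{\{u,v\}}$, $H=G_v$ and $A=G_{uv}$, and choose $g\in E\setminus A$. Let $K$ be the kernel of $H$ on the neighbourhood $\Gamma(v)$, and put
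\[
L=H/K,\qquad X=A/K,\qquad Q=K\cap K^g.
\]
\end{hyp}

Then $\Gamma\cong\Cos(G,H,HgH)$, the group $E$ is maximal in $G$, and $|H|=d|A|>|E|$. As $|E:A|=2$, we have $O^2(E)\leqslant A$. Since $H$ is core-free, $H\cap T$ lies in a maximal subgroup of $T$. Since $G=\langle H,E\rangle$,
\begin{equation}\label{eq:core}
\text{no nontrivial subgroup is normal in both $H$ and $E$.}
\end{equation}
The group $L$ is $2$-transitive on $\Gamma(v)$, with point-stabiliser $X$. The quotient $A/Q$ is a subdirect subgroup of $X\times X$, and $K/Q$ is isomorphic to a normal subgroup of $X$. By $3$-arc-transitivity, $A$ is transitive on $(\Gamma(u)\setminus\{v\})\times(\Gamma(v)\setminus\{u\})$. So for $w\in\Gamma(v)\setminus\{u\}$,
\begin{equation}\label{eq:fact}
A=A_w^gA_w\qquad\text{and}\qquad (d-1)^2\text{ divides }|A|.
\end{equation}

We quote three results on vertex-stabilisers. None of them involves edge-primitivity.

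\begin{thm}\label{thm:local}\leavevmode
\begin{enumerate}[\upshape(a)]
\item \textup{(Gardiner, Weiss \cite{Gar,W81}; see \cite[\S2.2]{Lu}.)} If $Q\ne1$, then $Q$ is a $p$-group and $\PSL_m(q)\trianglelefteq L$, acting on the points of projective space, where $m\geqslant2$ and $q$ is a power of $p$.
\item \textup{(\cite[Lemma~4.1]{Lu}.)} If $K=1$, then $d=7$, $H\cong\Alt_7$ or $\Sym_7$, and $E\cong\PGL_2(9)$, $\Mat_{10}$ or $\Aut(\Alt_6)$. Conversely, a connected arc-transitive graph of valency $7$ with such stabilisers is $3$-arc-transitive.
\item \textup{(\cite[Theorem~1.1]{GF}.)} If $d=5$, then $|H|$ divides $2^9\cdot3^2\cdot5$, and $H\cong\mathrm{A\Gamma L}_2(4)$ when $|H|=5760$.
\end{enumerate}
\end{thm}

The following observation does much of the work.

\begin{lem}\label{lem:key}
Suppose that $K\neq1$, and put $M=F^*(K)=K\cap F^*(A)$. Then $M$ is a nontrivial normal subgroup of $H$ that is not normal in $E$. In particular, $F^*(A)$ is neither cyclic nor a minimal normal subgroup of $A$, and $E$ is not almost simple.
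\end{lem}

\begin{proof}
The equality holds because $K\trianglelefteq A$. The group $M$ is nontrivial and characteristic in $K$, so \eqref{eq:core} applies. Since $F^*(A)\trianglelefteq E$, it follows that $M$ is not characteristic in $F^*(A)$. This gives the last sentence.
\end{proof}

\begin{lem}\label{lem:ext}
Every automorphism $\alpha$ of $G$ that normalises $H$ and $A$ is induced by an element of $H$.
\end{lem}

\begin{proof}
As $E=N_G(A)$, the map $\alpha$ preserves $H(E\setminus A)H=HgH$. So $Hx\mapsto Hx^\alpha$ is an automorphism of $\Gamma$ that fixes $v$ and induces $\alpha$ on $G=\Aut(\Gamma)$.
\end{proof}

We next record what we need from the list of $2$-transitive groups \cite[Tables~7.3 and~7.4]{Cam}.

\begin{enumerate}[(T1)]
\item If $X$ is soluble, there are three possibilities.
\begin{itemize}
\item $L$ is affine and $d\geqslant5$. Then each abelian normal subgroup of $X$ is cyclic, and so is $O_r(X)$ for each odd prime $r$.
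\item $L$ has a normal subgroup $\PSL_2(q)$, $\PSU_3(q)$, $\mathrm{Sz}(q)$ or $\mathrm{Ree}(q)$, where $q$ is a power of a prime $p$, and $d-1$ is $q$, $q^3$, $q^2$ or $q^3$ respectively. (The cases $d=3,4$ are placed here.) Then $F(X)=O_p(X)$ and $X/F(X)$ is metacyclic.
\item $L=\PSL_3(p)$ and $X=\AGL_2(p)$, with $p\in\{2,3\}$.
\end{itemize}
\item If $X$ is insoluble with soluble radical $R$, then $X/R$ is almost simple, with socle $S$ say. Suppose that $R\neq1$, and let $B$ be the image in $X/R$ of a two-point stabiliser. Then one of the following holds.
\begin{itemize}
\item $L$ is projective or belongs to an infinite affine family, $S$ is of Lie type in characteristic $p$, and $B$ contains a Sylow $p$-subgroup of $S$ and normalises a nontrivial $p$-subgroup of $S$.
\item $L$ is an exceptional affine group and $|S|$ does not divide $|B|^2$. Indeed, either $d=3^4$, $S=\Alt_5$ and $5\nmid|B|$, or $d\in\{11^2,19^2,29^2,59^2,3^6\}$ and $|B|\leqslant5$.
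\end{itemize}
\item Suppose that $X$ has a normal subgroup $S\cong\Alt_5$, $\Alt_6$ or $\PSL_2(11)$. Then $L$ is not as in Theorem~\ref{thm:local}(a), and $|X|$ divides $360$, $720$ or $660$ respectively. If $S\cong\Alt_5$, then $d\in\{6,11,16\}$.
\end{enumerate}

\begin{lem}\label{lem:insol}
If $K\neq1$ and $E$ is insoluble, then $E$ has exactly two nonabelian composition factors, and each is isomorphic to the nonabelian composition factor of $X$.
\end{lem}

\begin{proof}
Since $Q$ is soluble and $A/Q\leqslant X\times X$, the group $X$ is insoluble. By (T2) it is enough to show that $K$ is insoluble. Suppose not. We have $K\ne Q$ by \eqref{eq:core}, so the soluble radical $R$ of $X$ is nontrivial. The quotient $\bar A$ of $A$ by its soluble radical is $X/R$, and $g$ acts on it. In the notation of (T2), equation \eqref{eq:fact} gives $\bar A=B^gB$. Hence $|S|$ divides $|B|^2$, and the first alternative of (T2) holds.

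Let $U\ne1$ be a $p$-subgroup of $S$ normalised by $B$. By Sylow's theorem, $U^g$ lies in a conjugate $B_1$ of $B$ in $\bar A$, and we still have $\bar A=B^gB_1$. As $B^g$ normalises $U^g$, every $\bar A$-conjugate of $U^g$ lies in $B_1$. Thus $S\leqslant B_1$, and so $S\leqslant B$ normalises $U$. This contradicts the simplicity of $S$.
\end{proof}

\begin{lem}\label{lem:sol}
If $K\ne1$ and $E$ is soluble, then one of the following holds.
\begin{enumerate}[\upshape(a)]
\item $d\geqslant5$, and $O_r(A)$ is abelian of rank at most two for every odd prime $r$. Also $H$ has a normal subgroup $N\leqslant K$ of prime order with $N\times N^g\trianglelefteq E$.
\item $L$ is as in the second case of \textup{(T1)}, $F(A)$ is a $p$-group, and $A/F(A)$ is supersoluble.
\item $L=\PSL_3(p)$ with $p\in\{2,3\}$, and $F(A)$ is a $p$-group.
\end{enumerate}
\end{lem}

\begin{proof}
We go through (T1). In the affine case $Q=1$ by Theorem~\ref{thm:local}(a), so $O_r(A)$ embeds in $O_r(X)\times O_r(X)$. Also $Z(F(K))$ is isomorphic to an abelian normal subgroup of $X$, and so is cyclic. Take $N$ to be a subgroup of prime order in it. Then $N\trianglelefteq H$ and $N\cap N^g\leqslant Q=1$, which gives (a).

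In the other two cases $Q$ and $F(X)$ are $p$-groups for the same prime $p$. Hence $F(A)$ is a $p$-group and $A/F(A)$ is a section of $(X/F(X))^2$. This gives (b) and (c).
\end{proof}

\section{Alternating groups}\label{sec:alt}

The aim of this section is the following.

\begin{prop}\label{prop:alt}
If $T=\Alt_n$, then $\Gamma$ is Tutte's $8$-cage and $(G,E,A,H)$ is the first row of Table~\ref{tab:main}.
\end{prop}

\subsection{The case $T=\Alt_6$ and $G\not\leqslant\Sym_6$}

\begin{lem}\label{lem:a6}
Proposition~\ref{prop:alt} holds if $G$ is $\PGL_2(9)$, $\Mat_{10}$ or $\Aut(\Alt_6)$.
\end{lem}

\begin{proof}
As $7\nmid|G|$, we have $K\ne1$. The group $E$ is the normaliser of a Sylow $p$-subgroup of $T$ for some prime $p$. If $p=5$, then $F(A)$ is cyclic. If $p=3$, then $F(A)=3^2$ is minimal normal in $A$, because $A$ contains an element of order $4$. So Lemma~\ref{lem:key} gives $p=2$. Thus $|G:E|=45$ and $|A|\in\{8,16\}$, and $d\in\{3,5\}$ by \eqref{eq:fact}.

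Now $|H\cap T|=d|A\cap T|$ is $4d$ or $8d$. Since $\Alt_6$ has no subgroup of order $20$ or $40$, we get $d=3$ and $H\cap T\cong\Alt_4$ or $\Sym_4$. Let $V=O_2(H\cap T)$. The group $G$ is transitive on the $30$ four-subgroups of $T$, and $|G:H|=30$. So $H=N_G(V)$, and we may identify the vertices with these subgroups.

As $A$ is a Sylow $2$-subgroup of $H$, it contains $V$. Hence $V$ and $V^g$ are the two four-subgroups of $E\cap T\cong\Dih_8$. Thus two vertices are adjacent exactly when they generate a Sylow $2$-subgroup of $T$. This graph is Tutte's $8$-cage, and it admits $\Aut(T)$. Therefore $G=\Aut(T)$ and $H\cong\Sym_4\times\Sym_2$.
\end{proof}

\subsection{Intransitive and imprimitive subgroups}

For the rest of this section $G$ is $\Alt_n$ or $\Sym_n$, acting on $n\geqslant5$ points. For $J\leqslant\Sym_n$, let $J^\circ$ be the subgroup generated by the $3$-cycles in $J$. It is a direct product of alternating groups on disjoint sets. We have $A^\circ=E^\circ$. So if $E$ contains a $3$-cycle, then \eqref{eq:core} gives
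\begin{equation}\label{eq:three}
A^\circ<H^\circ<\Alt_n.
\end{equation}

\begin{lem}\label{lem:intrans}
The group $E$ is transitive.
\end{lem}

\begin{proof}
Otherwise $E=(\Sym_k\times\Sym_{n-k})\cap G$ with $k<n/2$, and $A^\circ=\Alt_k\times\Alt_{n-k}$. By \eqref{eq:three}, $k=2$ and $H^\circ=\Alt_{n-1}$. Then $H$ fixes a point, $A$ is a two-point stabiliser, and $H$ is a full point-stabiliser. So $\Gamma$ is the complete graph on $n$ vertices, which is not $3$-arc-transitive.
\end{proof}

\begin{lem}\label{lem:imprim}
The group $E$ is primitive.
\end{lem}

\begin{proof}
Suppose that $E=(\Sym_m\wr\Sym_k)\cap G$ with $m,k\geqslant2$. Then $A$ induces at least $\Alt_k$ on the blocks. If $m\geqslant3$, then $A^\circ=\Alt_m^k$. By \eqref{eq:three}, the orbits of $H^\circ$ form a nontrivial $A$-invariant partition strictly coarser than the blocks. No such partition exists, so $m=2$. An outer automorphism of $\Sym_6$ reduces the case $k=3$ to Lemma~\ref{lem:intrans}, so we may assume $k\geqslant4$.

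Now $A$ contains $2^{k-1}{:}\Alt_k$, whose point-stabiliser has orbits of lengths $1,1,n-2$. So the given pairs form the only nontrivial block system for $A$. As $H\not\leqslant E$, the group $H$ is primitive.

Since $E$ is not almost simple, $K\ne1$. The subgroup $2^{k-1}$ has centraliser $2^k$ in $\Sym_n$, so $F^*(A)=O_2(A)$. Hence $M=F^*(K)$ is a nontrivial normal $2$-subgroup of $H$, and it is therefore transitive. For $k\geqslant5$ the group $O_2(A)$ fixes every block, so $k=4$. Thus $H\leqslant\AGL_3(2)$, which has order $1344$, and $|A|\in\{96,192\}$. This forces $d\in\{7,14\}$, contrary to \eqref{eq:fact}.
\end{proof}

\subsection{Primitive subgroups}

By the O'Nan--Scott theorem \cite[Chapter~4]{Cam}, a primitive maximal subgroup $E$ is almost simple, or is the intersection with $G$ of one of
\[
\AGL_k(p),\qquad S^k.(\mathrm{Out}(S)\times\Sym_k),\qquad \Sym_m\wr\Sym_k.
\]
These act in affine, diagonal and product action respectively, with $S$ nonabelian simple and $m\geqslant5$.

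\begin{lem}\label{lem:prim}
The group $E$ is not primitive.
\end{lem}

\begin{proof}
Suppose first that $E$ is almost simple and primitive. Then $K=1$ by Lemma~\ref{lem:key}, so $E$ is as in Theorem~\ref{thm:local}(b) and $n\in\{10,36,45\}$. The transitive group $\soc(E)$ lies in $\soc(H)\cong\Alt_7$. But $\Alt_7$ has no subgroup of index $10$, $36$ or $45$.

In the other cases $K\ne1$ and $F^*(A)=\soc(E)$. In the affine case $A$ contains $\SL_k(p)$. In the diagonal and product cases with $k\geqslant3$, it permutes the simple factors of $\soc(E)$ transitively. Either way $\soc(E)$ is minimal normal in $A$, contrary to Lemma~\ref{lem:key}.

So $k=2$ and $\soc(E)=M\times M^g$, where $M=F^*(K)$ is one of the two simple factors. The centraliser of $M$ in $\Sym_n$ is a copy of $S$ or of $\Sym_m$, and has socle $M^g$. As $H$ normalises $M$, it also normalises $M^g$. Then $\soc(E)\trianglelefteq H$, contrary to \eqref{eq:core}.
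\end{proof}

\subsection{Proof of Proposition~\ref{prop:alt}}

Lemmas~\ref{lem:intrans}--\ref{lem:prim} show that $G$ is neither $\Alt_n$ nor $\Sym_n$. Hence Lemma~\ref{lem:a6} applies. \qed

\section{Sporadic groups}\label{sec:spor}

The aim of this section is the following.

\begin{prop}\label{prop:spor}
If $T$ is sporadic, then $(G,E,A,H)$ is one of the last four rows of Table~\ref{tab:main}.
\end{prop}

We take the lists of maximal subgroups from \cite[\S4]{Wil}, and from \cite{DLP} for the Monster. Orders, centralisers and the structure of individual subgroups are taken from \cite{Atlas}. Note that $|H:H\cap T|\leqslant2$.

\subsection{Faithful local action}

\begin{lem}\label{lem:faithful}
If $K=1$, then $(G,E,A,H)=(\ON.2,\PGL_2(9),\Alt_6,\Alt_7)$.
\end{lem}

\begin{proof}
We use Theorem~\ref{thm:local}(b). The groups of order divisible by $7$ with a maximal subgroup of socle $\Alt_6$ are $\Mat_{22}$, $\Mat_{22}.2$, $\Th$, $\Ru$ and $\ON.2$. The last of these gives the stated quadruple. Put $Y=\soc(E)$ and $Z=\soc(H)$, so that $Y<Z\cong\Alt_7$ and $C_G(Y)=1$. An orbit of $\Alt_7$ of length at most $31$ has length $1$, $7$, $15$ or $21$.

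Let $T=\Mat_{22}$, acting on $22$ points. Then $Z$ has an orbit of length $1$ or $7$, so $Y$ fixes a point. But $E\cap T=\Mat_{10}$ has orbits of lengths $10$ and $12$, so its socle fixes no point.

Let $G=\Th$. As $35$ divides $|Z|$, the group $Z$ lies in $2^{1+8}.\Alt_9$ or $2^5.\PSL_5(2)$. In both cases $Z$ centralises an involution; in the second this is because $31$ is not a sum of $7$s, $15$s and $21$s. This contradicts $C_G(Y)=1$.

Let $G=\Ru$, so that $E\cong\Aut(\Alt_6)$ and $H\cong\Sym_7$. The maximal subgroups of order divisible by $|H|$ are $\Alt_8$, which contains no $\Sym_7$, and $\PSU_3(5){:}2$. In the latter, $H$ and $A$ are the stabilisers of a vertex and an arc of the Hoffman--Singleton graph. The corresponding edge-stabiliser is isomorphic to $\Aut(\Alt_6)$ and normalises $A$. So $E=N_G(A)<\PSU_3(5){:}2$, contradicting maximality.
\end{proof}

From now on in this section we assume that $K\ne1$.

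\subsection{Insoluble edge-stabilisers}

\begin{lem}\label{lem:sporinsol}
The group $E$ is soluble.
\end{lem}

\begin{proof}
Otherwise Lemma~\ref{lem:insol} leaves seven possibilities:
\[
\begin{array}{ll@{\qquad}ll}
G&E&G&E\\ \hline
\He.2&(\Sym_5\times\Sym_5){:}2&\mathrm{B}&(\Sym_6\times\Sym_6).4\\
\Co_1&(\Dih_{10}\times(\Alt_5\times\Alt_5).2).2&\Mat&(\PSL_2(11)\times\PSL_2(11)){:}4\\
\HN&(\Alt_6\times\Alt_6).\Dih_8&\HN&2^{1+8}.(\Alt_5\times\Alt_5).2\\
\HN.2&(\Sym_6\times\Sym_6){:}2^2&\HN.2&2^{1+8}.(\Alt_5\times\Alt_5).2^2
\end{array}
\]
Here the two extensions of $2^{1+8}$ are counted as one possibility, since they are treated together.

Suppose that $E$ is such an extension of $P=2^{1+8}$. By Lemma~\ref{lem:insol}, $K$ is insoluble, so it does not centralise $P$. Hence $K\cap P\ne1$, and so $Z(P)\leqslant Q$. By Theorem~\ref{thm:local}(a), $\PSL_m(q)\trianglelefteq L$ with $q$ even and $\PSL_{m-1}(q)\cong\Alt_5$. Thus $d=21$, and $2^{12}\cdot5\cdot7$ divides $|H\cap T|$. No maximal subgroup of $\HN$ has order divisible by this number.

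In the other six cases $A$ has a normal subgroup $S\times S$ with $S$ simple. Its image in one of the two factors of $X\times X$ is nontrivial, so (T3) applies. Hence $Q=1$, and $|A|$ divides $360^2$, $720^2$ or $660^2$, according to $S$. This leaves only $\HN$ and $\He.2$.

For $\HN$ we have $|A|=720^2$. The only maximal subgroup larger than $E$ with order divisible by $720^2$ is $\Alt_{12}$. There the normaliser of $\Alt_6\times\Alt_6$ is maximal and has order $720^2$, so it equals $A$. Then $H=\Alt_{12}$, contradicting $K\ne1$.

For $\He.2$ we have $d\in\{6,16\}$ by (T3), and $7200d$ divides $|H\cap T|$. The only maximal subgroup of $\He$ with order divisible by $225$ is $\PSp_4(4){:}2$, of order $2^9\cdot3^2\cdot5^2\cdot17$. So $d=16$ and $H\cap T$ has index $17$ in this group. But $\PSp_4(4){:}2$ has no subgroup of index $17$.
\end{proof}

\subsection{Soluble edge-stabilisers}\label{sec:sol}

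Table~\ref{tab:sol} lists all soluble maximal subgroups of almost simple sporadic groups, sorted into four types. A star means that the normaliser of the subgroup in $T.2$, which is twice as large, is also included. In type II the displayed normal $p$-subgroup is $F(E)$. In type IV, $F(E)$ is a $2$-group.

\begin{table}[ht]
\caption{Soluble maximal subgroups of almost simple sporadic groups.}\label{tab:sol}
\small\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cp{0.86\textwidth}}\hline
I&Frobenius groups with kernel of prime order (in various groups);\newline
$\Dih_6\times\Dih_{10}$ and $2^3{:}7{:}3$ in $\Jan_1$;\quad $2\Sym_4$ in $\Mat_{11}$;\quad $\Alt_4\times\Sym_3$ in $\Mat_{12}$;\newline
$\Sym_4\times\Sym_3$ in $\Mat_{12}.2$.\\ \hline
II(a)&$3^2{:}\mathrm{SD}_{16}$ in $\Mat_{11}$;\quad $3^2{:}2\Sym_4$ in $\Mat_{12}$;\quad $5^2{:}\Dih_{12}$ in $\Jan_2^*$;\quad $5^2{:}4\Alt_4$ in $\He^*$;\newline
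$7^2{:}(3\times2\Sym_4)$ in $\Th$;\quad $7^2{:}(3\times2\Alt_4)$ in $\Co_1$;\quad $5^{1+2}{:}3{:}8$ in $\McL^*$;\newline
$5^{1+2}{:}4\Sym_4$ in $\Co_2$ and $\Th$;\quad $7^{1+2}{:}(3\times\Dih_{16})$ in $\ON.2$;\newline
$11^{1+2}{:}(5\times2\Sym_4)$ in $\Jan_4$;\quad $13^{1+2}{:}(3\times4\Sym_4)$ in $\Mat$.\\
II(b)&$3^{1+2}{:}\Dih_8$ in $\Mat_{12}.2$;\quad $5^{1+2}{:}[2^5]$ in $\HS.2$ and $\Ru$;\newline
$7^{1+2}{:}(\Sym_3\times3)$ in $\He^*$;\quad $7^{1+2}{:}(6\times\Sym_3).2$ in $\Fi_{24}$.\\ \hline
III&$3^2.3^{1+2}{:}8$ in $\Jan_3^*$;\quad $3^4{:}2^{1+4}\Dih_{10}$ in $\ON^*$;\quad $3^{2+4}{:}2(\Alt_4\times2^2).2$ in $\Suz^*$;\newline
$3^4{:}2(\Alt_4\times\Alt_4).4$ and $5^{1+4}{:}2^{1+4}.5.4$ in $\HN^*$;\quad $[3^9].2\Sym_4$ (twice) in $\Th$;\newline
$3^{1+6}{:}2^{3+4}{:}3^2{:}2$ in $\Fi_{22}^*$;\quad $3^{1+8}.2^{1+6}.3^{1+2}.2\Sym_4$ in $\Fi_{23}$;\newline
$3^{3+4}{:}2(\Sym_4\times\Sym_4)$ in $\Co_1$;\quad $[3^{11}].(\Sym_4\times2\Sym_4)$ in $\mathrm{B}$.\\ \hline
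IV&$2^{1+4}{:}\Sym_3$ and $4^2{:}\Dih_{12}$ in $\Mat_{12}^*$ (order $192$);\newline
$2^{2+4}{:}(3\times\Sym_3)$ in $\Jan_2^*$ and $\Jan_3^*$ (order $1152$);\newline
$2^{2+4}{:}(\Sym_3\times\Sym_3)$ in $\McL.2$ (order $2304$);\newline
$2^{4+4}.(\Sym_3\times\Sym_3).2$ in $\He.2$ (order $2^{11}3^2$);\quad $2^2.[2^7.3^2].\Sym_3$ in $\Co_3$ (order $2^{10}3^3$).\\ \hline
\end{tabular}
\end{table}

\begin{lem}\label{lem:II}
If $E$ is of type \textup{I} or \textup{II}, then $(G,E,A,H)$ is the row of Table~\ref{tab:main} for $\Mat_{12}.2$ or $\Ru$.
\end{lem}

\begin{proof}
Consider type I. The group $2^3{:}7{:}3$ has no subgroup of index two. For the Frobenius groups and $\Dih_6\times\Dih_{10}$, the group $F(A)$ is cyclic. In the last three cases $F(A)$ is $\mathrm{Q}_8$ or $2^2\times3$, and its $O^2(E)$-invariant subgroups are characteristic. So Lemma~\ref{lem:key} excludes type I.

In type II put $P=F(E)=F(A)$ and $M=K\cap P$. By Lemma~\ref{lem:key}, $M$ and $M^g$ are distinct normal subgroups of $A$. They contain $\Phi(P)$ and give two distinct $A$-invariant lines in $P/\Phi(P)\cong p^2$. Hence $A/P$ is abelian of exponent dividing $p-1$. This excludes every group of type II(a).

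In type II(b) we have $P=p^{1+2}$, $M\cong p^2$ and $Z(P)<M$. An element of $A$ with eigenvalues $a$ on $M/Z(P)$ and $b$ on $M^g/Z(P)$ acts as $ab$ on $Z(P)$. It follows that $C_A(M)=M$. If $C_H(M)\not\leqslant K$, then this normal subgroup is transitive on $\Gamma(v)$. In that case $H=C_H(M)A$ normalises $Z(P)$, contrary to \eqref{eq:core}. So $C_H(M)=M$ and $H/M\leqslant\GL_2(p)$.

As $H$ does not normalise $Z(P)$, the group $H/M$ has more than one subgroup of order $p$, and so contains $\SL_2(p)$. Since $A$ is maximal in $H$, we get $A=N_H(Z(P))$ and $d=p+1$.

For $\Mat_{12}.2$ and $\Ru$, comparing orders gives $H=p^2{:}\GL_2(p)$, and these are the stated rows. For $\HS.2$, the group $H\cap T$ has order divisible by $5^3$, so it lies in $\PSU_3(5){:}2$. But distinct Sylow $5$-subgroups of that group meet trivially, while those of $H$ all contain $M$.

For $\He$, $\He.2$ and $\Fi_{24}$, the order $|H|=8|A|$ is $24696$ times $1$, $2$ and $4$ respectively. The only maximal subgroups of $\Fi_{24}'$ of order divisible by $7^3$ are copies of $\He{:}2$. So in each case $H$ meets a copy of $\He$ in a proper subgroup whose order is divisible by $7^3$ and is at least $24696$. But the maximal subgroups of $\He$ of order divisible by $7^3$ have orders $16464$ and $6174$.
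\end{proof}

\begin{lem}\label{lem:III}
The group $E$ is not of type \textup{III}.
\end{lem}

\begin{proof}
If $T=\Jan_3$, then $P=O_3(E)$ is a Sylow $3$-subgroup of $T$. The only maximal subgroup of $T$ containing $P$ is $N_T(P)$. So $P=O_3(H\cap T)\trianglelefteq H$, contrary to \eqref{eq:core}.

In the other cases there is an odd prime $p$ such that $O_p(A)$ is not abelian of rank at most two and $A/O_p(A)$ is not supersoluble. By Lemma~\ref{lem:sol}, $L=\PSL_3(3)$ and $d=13$. This excludes $\ON$ and $\HN$, whose orders are prime to $13$.

Now $Q$ is a $3$-group and $K/Q$ is isomorphic to a normal subgroup of $\AGL_2(3)$. So $|K|_2\in\{1,2,8,16\}$, and
\[
|E|_2=32|K|_2\in\{2^5,2^6,2^8,2^9\}.
\]
In Table~\ref{tab:sol} we have $|E|_2=2^4$ for $\Th$, $|E|_2=2^7$ for $\Suz.2$, $\Co_1$ and $\mathrm{B}$, and $|E|_2=2^{11}$ for $\Fi_{23}$. Hence $G$ is $\Suz$, $\Fi_{22}$ or $\Fi_{22}.2$, with $|K|_2=2$, $8$ or $16$ respectively. In particular $|K\cap T|$ is even.

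By the Frattini argument, an element of order $13$ in $H$ normalises a Sylow $2$-subgroup of $K$. It centralises this subgroup, which has order at most $16$. But elements of order $13$ are self-centralising in $\Suz$ and in $\Fi_{22}$.
\end{proof}

\begin{lem}\label{lem:IV}
If $E$ is of type \textup{IV}, then $(G,E,A,H)$ is the row of Table~\ref{tab:main} for $\Jan_3.2$.
\end{lem}

\begin{proof}
We take the cases of Lemma~\ref{lem:sol} in turn, noting that $F(A)$ is a $2$-group.

In case (a), $N=\langle z\rangle$ has order two. So $H\leqslant C_G(z)$ and $E=C_G(zz^g)$. Among the groups in question, only $\Mat_{12}$ and $\Mat_{12}.2$ have a soluble involution centraliser. In these two groups involution centralisers have order at most $240$ and $480$ respectively, which is less than $\frac52|E|\leqslant|H|$. So case (a) does not occur.

In case (c), $d=7$ and $X\cong\Sym_4$. Then $|A|_3=9$ by \eqref{eq:fact}, and so $|K|_3=3$. Since also $7$ divides $|G|$, the socle $T$ is $\Jan_2$, $\McL$ or $\He$. By the Frattini argument, an element of order $7$ centralises a Sylow $3$-subgroup of $K$. As $\Jan_2$ and $\McL$ have no element of order $21$, we get $G=\He.2$ and $|H|=2^{10}\cdot63$. The only maximal subgroup of $\He$ with order divisible by $2^9\cdot63$ is $2^2.\PSL_3(4).\Sym_3$, and $H\cap T$ has index $15$ in it. Since $\PSL_3(4)$ has no proper subgroup of index at most $15$, the group $H$ involves $\PSL_3(4)$. This is impossible, as $5\nmid|H|$.

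In case (b), $d-1$ is a power of $2$, and $d\leqslant33$ by \eqref{eq:fact}. So $\PSL_2(q)\trianglelefteq L$ with $q=d-1$. As $q-1$ divides the $\{2,3\}$-number $|A|$, we have $q\in\{2,4\}$. If $q=2$, then $A$ is a $2$-group, which is false. Thus $d=5$ and $|H|=\frac52|E|$. Theorem~\ref{thm:local}(c) now excludes $\He.2$ and $\Co_3$.

If $T=\Mat_{12}$, then $480$ divides $|H\cap T|$. The only maximal subgroups of order divisible by $480$ are copies of $\Alt_6.2^2$, of order $1440$, and these have no subgroup of index $3$. So this case does not occur.

If $G=\McL.2$, then $H\cong\mathrm{A\Gamma L}_2(4)$, so $T$ contains $3\times\Alt_5$. But the centraliser in $\McL$ of an element of order $3$ is $3^{1+4}{:}\SL_2(5)$ or has order $972$, and neither contains $\Alt_5$.

If $T$ is $\Jan_2$ or $\Jan_3$, then $2880$ divides $|H\cap T|$. No maximal subgroup of $\Jan_2$ has order divisible by $2880$, and in $\Jan_3$ there is just one class, namely $2^4{:}(3\times\Alt_5)$. So $T=\Jan_3$ and $H\cap T$ is this subgroup. It is normalised by an outer automorphism of $T$ and has a single class of subgroups of index $5$. Hence Lemma~\ref{lem:ext} shows that $G\ne T$. Therefore $G=\Jan_3.2$ and $H=2^4{:}(3\times\Alt_5).2$, and $A$ is its subgroup of index $5$, as in Table~\ref{tab:main}.
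\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spor}]
Lemma~\ref{lem:faithful} covers $K=1$, and Lemmas~\ref{lem:sporinsol}--\ref{lem:IV} cover $K\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Propositions~\ref{prop:alt} and~\ref{prop:spor}.
\end{proof}

\section{Classical groups: faithful local action}\label{sec:class}

Now let $K=1$ and let $T$ be classical, with natural module $V$ of dimension $n$ in characteristic $p$. We regard $T$ as orthogonal only if $n\geqslant7$. By Theorem~\ref{thm:local}(b), the groups $Y=\soc(E)\cong\Alt_6$ and $Z=\soc(H)\cong\Alt_7$ satisfy $Y<Z\leqslant T$. Let $\hat Y<\hat Z$ be their perfect preimages acting on $V$. We take the irreducible modules of these groups from \cite{Atlas,Brauer}, and the maximal subgroups of $G$ from \cite[Chapter~4]{KL} and \cite[Chapter~8]{BHRD}.

\begin{lem}\label{lem:S}
The group $\hat Y$ is absolutely irreducible on $V$, is not realisable over a proper subfield, and preserves no nondegenerate form apart from scalar multiples of the form defining $T$, if there is one. Moreover $T\ne\PSp_4(2^f)$.
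\end{lem}

\begin{proof}
In characteristics $2$ and $3$, covers of $\Alt_7$ have no nontrivial irreducible module of dimension less than $4$. In dimension $4$ the group acting is $\Alt_7$ if $p=2$, and then the module is not self-dual; it is $2.\Alt_7$ if $p=3$. In particular $T\ne\PSp_4(2^f)$.

If the first assertion fails, then $E$ is a geometric subgroup in the sense of Aschbacher's theorem. A geometric maximal subgroup has socle $\Alt_6$ only through one of the isomorphisms of $\Alt_6$ with $\PSL_2(9)$, $\Omega_3(9)$, $\Omega_4^-(3)$ and $\mathrm{Sp}_4(2)'$, and then $n\leqslant4$ and $p\leqslant3$. So $n=4$, and $T$ is $\PSL_4^\pm(2)$, $\PSp_4(3)$ or $\PSL_4^\pm(3)$. Of these, only $\PSL_4(2)\cong\Alt_8$ and $\PSU_4(3)$ have order divisible by $7$. The first is excluded by Proposition~\ref{prop:alt}. In the second, $\hat Y=\Omega_4^-(3)\cong\Alt_6$, whereas the preimage of $\Alt_6$ in $2.\Alt_7$ does not split.
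\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
By Lemma~\ref{lem:S}, both $\hat Y$ and $\hat Z$ are absolutely irreducible. Comparing their character degrees leaves the following possibilities.
\[
\begin{array}{r|l}
\hat Z&n\\ \hline
\Alt_7&4\ (p=2),\quad 5\ (p=7),\quad 8\ (p=5),\quad 10\ (p\geqslant5)\\
2.\Alt_7&4\ (p\geqslant5),\quad 6\ (p=3)\\
3.\Alt_7&3\ (p=5),\quad 6\ (p\geqslant5),\quad 9\ (p=7),\quad 15\ (p\geqslant5)\\
6.\Alt_7&6\ (p\geqslant5)
\end{array}
\]
The tables in \cite{BHRD} contain no corresponding maximal subgroup $E$ when $(n,p)$ is $(6,3)$, $(8,5)$ or $(9,7)$, or when $(\hat Z,n,p)=(3.\Alt_7,6,5)$.

In the remaining cases put $N=N_{\Aut(T)}(Y)$. By Lemma~\ref{lem:S}, $C_{\Aut(T)}(Y)=1$, and $N$ is identified with the group of those automorphisms of $Y$ that take $V$ to a Galois conjugate of $V$ or of $V^*$. The same description applies to the normaliser of $Z$. We now determine $T$ and $N$.

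If $n=4$ or $5$, then $\hat Y$ has two modules of dimension $n$. Both are self-dual with rational character, and automorphisms outside $\Sym_6$ interchange them. So $E\leqslant\Sym_6$, contrary to Theorem~\ref{thm:local}(b).

If $n=10$, then $V$ is the unique $\hat Y$-module of this dimension, and it is orthogonal. So $T$ is orthogonal and $V$ is self-dual for $\hat Z$, which forces $p=7$. Then $T=\POm_{10}^-(7)$ by \cite[Table~8.69]{BHRD}, and $N\cong\Aut(\Alt_6)$.

If $\hat Z=3.\Alt_7$ and $n\in\{3,6,15\}$, then $V$ and $V^*$ are the only faithful irreducible $\hat Y$-modules of dimension $n$. Their character field is generated by a primitive cube root of unity $\omega$. So $T=\PSL_n^\epsilon(p)$ with $p\equiv\epsilon\pmod3$, and $N\cong\Aut(\Alt_6)$. For $n=3$ and $n=6$ we obtain the first and third rows of Table~\ref{tab:classical}. For $n=15$ we have $V=\Lambda^2W$, where $W$ is a $6$-dimensional $\hat Y$-module. Thus $Y<S<T$ with $S=\PSL_6^\epsilon(p)$. Automorphisms of $S$ extend to $T$, and $N_{\Aut(S)}(Y)$ is already $\Aut(\Alt_6)$. Hence $N$ normalises $S$, and $E<SE<G$, a contradiction.

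If $\hat Z=6.\Alt_7$, then $\hat Y$ has four faithful irreducible modules of dimension $6$, with character field generated by $\omega$ and $\sqrt2$. The group $\mathrm{Out}(\Alt_6)$ permutes them regularly, and $\PGL_2(9)$ acts as duality. If $p\equiv\pm1\pmod8$, then $\sqrt2\in\mathbb F_p$, so $T=\PSL_6^\epsilon(p)$ with $p\equiv\epsilon\pmod 3$ and $N\cong\PGL_2(9)$. Otherwise the four modules are the Galois conjugates of $V$ and $V^*$, so $T=\PSL_6(p^2)$ and $N\cong\Aut(\Alt_6)$.

It remains to show that $E=N$. This is clear if $N\cong\PGL_2(9)$, so let $N\cong\Aut(\Alt_6)$. In every row of Table~\ref{tab:classical}, the irreducible $\hat Z$-modules of dimension $n$ are distinguished by their restrictions to $\hat Y$. Hence a transposition of $\Sym_7$ that normalises $Y$ takes the $\hat Z$-module $V$ to a Galois conjugate of $V$ or of $V^*$. It is therefore induced by some $\alpha\in\Aut(T)$, and $\alpha\in N$. If $E\ne N$, then $|N:E|=2$, $A=Y$ and $H=Z$. Then $\alpha$ normalises $G=TE$, $H$ and $A$, and induces an outer automorphism of $H$. This contradicts Lemma~\ref{lem:ext}. So $E=N$, and the orders of $A$ and $H$ follow.
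\end{proof}

\begin{rem}\label{rem:missing}
Take the third row of Table~\ref{tab:classical} with $p\equiv1\pmod{24}$. By \cite[Table~8.25]{BHRD}, as quoted in the proof of \cite[Theorem~2]{GK}, the group $N\cong\Aut(\Alt_6)$ is maximal in $G=TN=T.2$. That proof discards this case for lack of a suitable subgroup $\Sym_7$. However, the element $\alpha$ above gives $H=\langle Z,\alpha\rangle\cong\Sym_7$ in $G$, with $H\cap N\cong\Sym_6$. The resulting coset graph is edge-primitive, and it is $3$-arc-transitive by Theorem~\ref{thm:local}(b).

Let $G_1$ be its full automorphism group and $K_1$ the kernel of the local action of $G_1$. By Theorem~\ref{thm:local}(a), $K_1$ is isomorphic to a normal subgroup of $\Sym_6$, and $|G_1:G|=|K_1|\leqslant720$. Since $T$ has no proper subgroup of index at most $720$, it lies in the core of $G$ in $G_1$, and so $T\trianglelefteq G_1$. By \cite[Theorem~1.1]{Lu}, $G_1$ is almost simple. As $K_1\cap T=1$, the group $K_1$ embeds in $\mathrm{Out}(T)$, so it is soluble and hence trivial. Thus $G_1=G$, and these graphs should be added to \cite[Table~2]{GK}.
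\end{rem}

\end{document}
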